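\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newenvironment{rem}{\par\medskip\noindent\textsl{Remark.}}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Integer}{\mathbb Z}
\newcommand{\qRing}{\Integer[q,q^{-1}]}
\newcommand{\su}[1]{\mathfrak{su}_{#1}}
\newcommand{\Cob}{\mathcal{C}ob(\su{3})}
\newcommand{\MatCob}{\mathbf{Mat}(\Cob)}
\newcommand{\Sp}{\mathcal{S}p}
\newcommand{\Id}{\boldsymbol{1}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pairing}[2]{\langle #1,#2\rangle}

\newcommand{\web}[1]{\;\begin{tikzpicture}[baseline=-0.5ex,scale=0.38,thick]#1\end{tikzpicture}\;}
\newcommand{\wcircle}{\web{\draw (0,0) circle (0.7);}}
\newcommand{\wbigon}{\web{\draw (0,-1)--(0,-.5) (0,.5)--(0,1); \draw (0,0) ellipse (.35 and .5);}}
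\newcommand{\warc}{\web{\draw (0,-1)--(0,1);}}
\newcommand{\wsquare}{\web{\draw (-.5,-.5) rectangle (.5,.5);
  \draw (-.5,-.5)--(-1,-1) (.5,-.5)--(1,-1) (-.5,.5)--(-1,1) (.5,.5)--(1,1);}}
\newcommand{\whor}{\web{\draw (-1,1) to[out=-45,in=-135] (1,1); \draw (-1,-1) to[out=45,in=135] (1,-1);}}
\newcommand{\wver}{\web{\draw (-1,-1) to[out=45,in=-45] (-1,1); \draw (1,-1) to[out=135,in=-135] (1,1);}}
\newcommand{\wpos}{\web{\draw[->] (-.8,-1)--(.8,1); \draw (.8,-1)--(.2,-.25); \draw[->] (-.2,.25)--(-.8,1);}}
\newcommand{\wneg}{\web{\draw[->] (.8,-1)--(-.8,1); \draw (-.8,-1)--(-.2,-.25); \draw[->] (.2,.25)--(.8,1);}}
\newcommand{\wid}{\web{\draw[->] (-.5,-1)--(-.5,1); \draw[->] (.5,-1)--(.5,1);}}
\newcommand{\wH}{\web{\draw (-.8,-1)--(0,-.4)--(.8,-1) (0,-.4)--(0,.4);
  \draw[->] (0,.4)--(-.8,1); \draw[->] (0,.4)--(.8,1);}}

\title{Decategorifying $\su{3}$ foams without representation theory}
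\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Morrison and Nieh's theorem that
the graded split Grothendieck group of the canopolis of $\su{3}$ foams is
Kuperberg's spider. For closed webs, we color foams by cube roots of unity.
To reduce everything else to closed webs, we drag one end of a web across
the others, first over and then under, and compare the answers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuperberg \cite{Kup} described the invariant theory of $\su{3}$ by means of
trivalent graphs, or `webs', subject to three relations:
\begin{equation}\label{eq:spider}
\wcircle=[3],\qquad \wbigon=[2]\warc,\qquad \wsquare=\whor+\wver.
\end{equation}
Here $[2]=q+q^{-1}$ and $[3]=q^2+1+q^{-2}$. Khovanov \cite{Kho} built a link
homology theory from cobordisms between webs, or `foams'. Morrison and Nieh
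\cite{MN} then presented foams by local relations, in the style of Bar-Natan
\cite{BN}, and proved that the result decategorifies to Kuperberg's spider
\cite[\S5.4.2]{MN}. In other words, the relations \eqref{eq:spider} lift to
isomorphisms, and isomorphisms between direct sums of webs impose no further
relations.

The second assertion is the difficult one. Their proof of it computes the
graded rank of every morphism space in terms of a pairing on webs, and
identifies this pairing at $q=1$ with an inner product of invariant tensors.
It rests on two substantial outside results. One is Khovanov's verification
that the foam relations are compatible with his evaluation of closed foams.
The other is Kuperberg's theorem that webs without circles, bigons or squares
give linearly independent tensors. In \cite[\S5.3]{MN} they ask for a proof
which stays within the cobordism theory and needs no representation theory.

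We'll give a proof that uses only webs and foams, and neither outside
result. The main step takes a few lines. Suppose a combination $x$ of webs
with nonempty boundary becomes zero however we close it up, and suppose
there's no such nonzero combination with fewer ends. Drag one end of $x$
across the others. At each crossing one of the two resolutions dies, because
it passes through a smaller boundary, so going over and going under differ
by a \emph{negative} power of $q$. But we can also slide the strand off
$x$ altogether, leaving a curl, and then they differ by a \emph{positive}
power of $q$. So $x=0$.

This argument, given in \S\ref{ssec:nondegeneracy}, reduces the theorem to
closed webs. For those, the only morphism space we need to know anything
about is $\End(\emptyset)$, and in \S\ref{ssec:consistency} we get what we
need from a state sum with values in cube roots of unity. The rest of the
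paper consists of definitions and routine local calculations, included so
that nothing has to be quoted. Appendix \ref{sec:comparison} says where the
ingredients come from, and compares the proof with earlier ones.

\section{Preliminaries}

\subsection{Webs, or, ``Why is the spider free?''}

A \emph{web} is an oriented trivalent graph in a disc, considered up to
isotopy, in which each vertex is a source or a sink. It may contain circles,
and its edges may end at a fixed set $\partial$ of oriented points on the
boundary of the disc. It is \emph{closed} if $\partial$ is empty. Let
$\Sp_\partial$ be the $\qRing$-module spanned by webs with boundary
$\partial$, modulo \eqref{eq:spider} with all orientations. These modules,
with the operations of gluing discs together in the plane, form a planar
algebra $\Sp$, the \emph{spider}.

Call a face of a web \emph{small} if it is a disc in the interior with $0$,
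$2$ or $4$ sides. To \emph{reduce} a small face is to apply \eqref{eq:spider}
to it, from left to right. This lowers the pair (number of vertices, number
of circles) in lexicographic order. A web without small faces is
\emph{non-elliptic}.

\begin{lem}\label{lem:free}
Every nonempty closed web has a small face. The non-elliptic webs form a
basis of $\Sp_\partial$; in particular $\Sp_\emptyset=\qRing$.
\end{lem}

\begin{proof}
Take an innermost component of a closed web. Unless it is a circle, Euler's
formula gives $\sum(6-\text{number of sides})=12$, summing over its faces in
the sphere. Every face has an even number of sides, so at least three of them
have two or four, and only one can be the outer face.

For the second claim we show, by induction, that all ways of completely
reducing a web $W$ give the same combination of non-elliptic webs. Complete
reduction then respects \eqref{eq:spider}, and provides the coordinates in
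our basis. By the inductive hypothesis the outcome depends only on the first
face reduced, so we compare two choices $f$ and $g$.

If $f$ and $g$ have no common edge then they have no common vertex, and the
two reductions commute. If they have exactly one common edge, there are three
cases.
\begin{itemize}
\item Two bigons form a theta graph, which becomes $[2][3]$ either way.
\item A bigon and a square become an arc, with coefficient $[2]^2$ one way
and $[3]+1=[2]^2$ the other.
\item Two squares form a ladder with three rungs. Either way it becomes the
ladder with one rung, plus $[2]$ times a pair of turnbacks.
\end{itemize}
Otherwise, since distinct faces of this kind can't share two adjacent edges,
$f$ and $g$ are squares glued along opposite sides into an annulus. The hole
of the annulus is a bigon or contains a closed web, so it contains a small
face $h$. The previous cases compare $h$ with each of $f$ and $g$.
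\end{proof}

\subsection{Crossings}

Adjoin a cube root $A$ of $q$, and use crossings as abbreviations:
\begin{equation}\label{eq:crossing}
\wpos=A^{-2}\wid-A\wH,\qquad\qquad \wneg=A^{2}\wid-A^{-1}\wH.
\end{equation}
The first crossing is positive and the second negative. We'll call the two
webs on the right the \emph{smoothing} and the \emph{$H$}.

\begin{lem}\label{lem:moves}
A curl whose crossing has sign $\pm$ equals $A^{\mp8}$ times a plain strand.
The second Reidemeister move holds, and a strand may slide over or under a
vertex.
\end{lem}

\begin{proof}
Switching all crossings amounts to inverting $A$, and reversing all arrows
changes no coefficients, so the following cases suffice.

A positive curl gives $A^{-2}[3]-A[2]=A^{-8}$. Two opposite crossings between
parallel strands give $\Id-[2]H+H^2=\Id$. Between antiparallel strands they
give $[3]E-[2]^2E+(E+\Id)=\Id$, where $E$ is the pair of turnbacks.

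Finally, let a sink have legs $1,2,3$, and let a strand running from $s$ to
$t$ cross leg $1$ and then leg $2$, positively. Let $P$ consist of a sink
joining $3,s,1$ and an arc from $2$ to $t$. Let $R$ consist of a sink joining
$s,1,2$ and an arc from $3$ to $t$. Let $Q$ be the tree in which $1,2$ meet
at one sink and $3,s$ at another. Expanding both crossings, and reducing the
bigon and the square that appear, we get
\[
A^{-4}P-A^{-1}\big([2]P+Q\big)+A^2(P+R)=A^2R-A^{-1}Q .
\]
This is the strand crossing leg $3$ negatively.
\end{proof}

\section{The \texorpdfstring{$\su{3}$}{su(3)} cobordism theory}

\subsection{Foams}

This subsection and the next recall the definitions of \cite[\S\S3.1--3.2]{MN}.
Fix any nonzero commutative ring $S$ containing $\frac12$ and $\frac13$.

A \emph{foam} is made from compact oriented surfaces, its \emph{facets},
glued three sheets at a time along arcs and circles, its \emph{seams}. The
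three sheets at a seam induce the same orientation on it, and are given a
cyclic order. Foams are abstract spaces, not embedded ones. A foam from a web
$W_1$ to a web $W_2$ has its boundary identified with
$W_1\cup W_2\cup(\partial\times[0,1])$, compatibly with orientations. At each
vertex of $W_1$ or $W_2$ the cyclic order must be the planar one,
anticlockwise at a sink and clockwise at a source. For example, the
\emph{zip} goes from the smoothing to the $H$; its one seam cuts off a half
disc along the middle edge of the $H$. The \emph{unzip} is its reverse.

Webs may carry formal shifts, and a foam $F\colon q^{m_1}W_1\to q^{m_2}W_2$
has degree
\[
2\chi(F)-|\partial|+\tfrac12 v+m_2-m_1,
\]
where $W_1$ and $W_2$ have $v$ vertices between them. Shifted webs, and
$S$-linear combinations of foams modulo the relations below, form a category
for each $\partial$. Gluing side by side makes these into a planar algebra of
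categories, or `canopolis', $\Cob$. Degrees add under both kinds of
composition. Allowing formal direct sums and matrices gives $\MatCob$.

\subsection{Local relations}\label{ssec:relations}

First we name some foams.

There are three ways we'll cap off a circle: by a disc $t_0$, by a punctured
torus $t_2$, or by a `choking torus' $t_1$. The last is an annulus with both
a punctured torus and a disc glued to one end, in the cyclic order
annulus/torus/disc. Notice that $\chi(t_i)=1-i$.

Let $\pi$ be the foam from a bigon to an arc which closes up the bigon with
two half discs and one seam, and let $\iota$ be its reverse. Let $\kappa$ be
the endomorphism of the bigon which zips its two sides together and unzips
them again. Their degrees are $1$, $1$ and $-2$.

Call the two directions of a square $x$ and $y$. Let $\pi_x$ be the foam from
the square to a pair of arcs which unzips both $x$-sides and fills the
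resulting circle with a disc, and let $\iota_x$ be its reverse. Define
$\pi_y$ and $\iota_y$ in the same way. All four have degree $0$.

Each of the following relations may be applied to any piece of a foam.
\begin{itemize}
\item \emph{Closed foams.} The sphere is $0$, the torus is $3$, and the
surface of genus two is $0$. Also $\beta=0$, where $\beta$ is a surface of
genus three with a disc attached along an essential separating circle.
\item \emph{Neck cutting.} A cylinder equals
$\frac13\,t_2\sqcup t_0-\frac19\,t_1\sqcup t_1+\frac13\,t_0\sqcup t_2$.
\item \emph{Airlock.} A cylinder spanned by two parallel discs equals
$-\,t_0\sqcup t_0$. Both seams have the cyclic order outer annulus/middle
annulus/disc.\footnote{With this convention two choking tori glue to $-9$, as
in \cite[\S3.3.2]{MN}. Reversing both orders makes no difference.}
\item \emph{Tube.} On the bigon,
$\Id=\frac12(\iota\pi\kappa+\kappa\iota\pi)$.
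\item \emph{Rocket.} On the square, $\Id+\iota_x\pi_x+\iota_y\pi_y=0$.
\item \emph{Seam swap.} A foam changes sign if the cyclic order at one closed
seam is reversed.
\end{itemize}
All of these are homogeneous in $\chi$. Seam swapping has a consequence that
we'll use several times:
\begin{equation}\label{eq:twins}
\text{\emph{a foam is zero if two sheets at a closed seam end in copies of the same $t_i$.}}
\end{equation}
Indeed, exchanging the two copies shows that the foam is its own negative.

\subsection{Consistency}\label{ssec:consistency}

Let $\Bbbk$ be an algebraic closure of a residue field of $S$. Its
characteristic is neither $2$ nor $3$, so it contains a primitive cube root of
unity $\omega$. Our aim here is the following.

\begin{prop}\label{prop:consistency}
There is an $S$-algebra homomorphism
$\ev\colon\End_{\Cob}(\emptyset)\to\Bbbk$ which vanishes in all nonzero
degrees.
\end{prop}

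A \emph{coloring} of a foam assigns a color $c(f)\in\{1,\omega,\omega^2\}$ to
each facet $f$, so that all three colors meet at each seam. A seam $\sigma$
then has sign $\epsilon(\sigma)=+1$ if its colors occur in the cyclic order
$1,\omega,\omega^2$, and $\epsilon(\sigma)=-1$ otherwise. The vertices at the
ends of a seam inherit its sign. For a closed foam $F$, put
\[
Z(F)=\sum_{\text{colorings}}\ \prod_{\text{seams }\sigma}\epsilon(\sigma)
\prod_{\text{facets }f}c(f)^{-\chi(f)} .
\]
Clearly $Z$ is multiplicative under disjoint union. When computing with it,
remember that distinct colors $a,b,c$ satisfy $a^3=abc=1$ and $a+b+c=0$.

\begin{lem}\label{lem:state-sum}
$Z$ respects all the local relations other than $\beta=0$.
\end{lem}

\begin{proof}
Seam swapping is clear, and a surface of genus $g$ gives $\sum_a a^{2g-2}$,
which is $0,3,0$ for $g=0,1,2$.

For each remaining relation, fix a coloring outside the piece being changed,
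and sum over its extensions to the inside. Since $\chi$ is additive, we can
discard a common factor and take the product over just the facets of the
piece; call this product the \emph{weight}. Seams which leave the piece are
handled by one observation. \emph{Reconnecting} two oriented arcs of seam of
sign $s$, that is, exchanging their endpoints, changes the number of closed
seams by one, and so multiplies the product of signs by $s$.

\emph{Neck cutting.} With boundary colored $a$, the caps $t_0,t_1,t_2$
contribute $a^{-1}$, $\omega^2-\omega$ and $a$. Now $(\omega^2-\omega)^2=-3$,
so when the two ends are colored $a$ and $b$ the right side is
$\frac13(a/b+1+b/a)$. This is $1$ if $a=b$ and $0$ otherwise, and so is the
cylinder.

\emph{Airlock.} With ends colored $a$ and $b$, we want $-(ab)^{-1}$. If
$a=b$, the two discs share a color $d\ne a$ and the two seams have the same
sign, giving $\sum_{d\neq a}d^{-2}=-a^{-2}$. If $a\ne b$ there is just one
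extension; its discs are colored $b$ and $a$, and its seams have opposite
signs.

\emph{Tube.} Say the bottom bigon has sides colored $(a,b)$, so that all the
legs are colored $c$. The two vertices of a bigon always have the same sign;
call it $s$ for the bottom one. Inserting $\kappa$ there punctures an
$a$-facet and a $b$-facet, and adds a $c$-disc and a closed seam. This seam
has sign $s$ too, since zipping divides the bigon into two bigons. So
$\kappa$ contributes $s\,ab/c=sc$.

If the top bigon is colored $(b,a)$, then $\Id$ has no coloring. On the right
side, $\kappa$ contributes $sc$ at the bottom and $-sc$ at the top, and the
two terms cancel. If the top is colored $(a,b)$, then $\Id$ has weight
$(abc^2)^{-1}=c^2$, while $\iota\pi$ has weight $(a^2b^2c)^{-1}=c$ and differs
from $\Id$ by one reconnection. Each of $\iota\pi\kappa$ and $\kappa\iota\pi$
therefore gives $s\cdot c\cdot sc=c^2$, as required.

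\emph{Rocket.} The common boundary of the three foams is the edge graph of a
cube, with directions $x$, $y$ and (vertically) $z$. The foam $R_z=\Id$ has
four seams in the $z$ direction and eight facets, all discs: four `fins', each
meeting one $z$-edge, and four `walls', each joining a bottom edge to the edge
above it. So a coloring of the cube extends to $R_z$ just when the top and
bottom agree, and then uniquely. The foams $R_x=\iota_x\pi_x$ and
$R_y=\iota_y\pi_y$ have the same description with the axes permuted.

In any coloring of the cube, some four parallel edges have the same color.
(If the bottom square reads $a,b,a,b$, the vertical edges do. If it reads
$a,b,a,c$, then each of its $a$-edges meets vertical edges colored $b$ and
$c$, and so lies beneath another $a$-edge.) By symmetry, we may suppose that
the $z$-edges are all colored $c$. The top and bottom squares then alternate
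between $a$ and $b$.

If they agree, $R_z$ has weight $c^{-4}(ab)^{-2}=c$, and likewise the other two
rockets have weights $a$ and $b$. All eight vertices have the same sign, and
any two rockets differ by two reconnections. The total is thus a multiple of
$a+b+c=0$. If they disagree, only $R_x$ and $R_y$ can be colored, and each has
weight $(ab)^{-3}c^{-2}$. They differ by one reconnection at the bottom and
one at the top, where the vertices have the opposite sign. So they cancel.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:consistency}]
We claim that $Z(F)=0$ whenever $\chi(F)>0$. We may assume $F$ has a coloring,
so that going around a seam doesn't permute its sheets. Cut the three necks
beside each seam. Every resulting term has Euler characteristic $\chi(F)$, so
has a component with $\chi>0$. If this component comes from a seam, capped by
$t_i,t_j,t_k$, then $i+j+k<3$ and two of the caps agree. If it comes from a
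facet of genus $g$, capped by $t_{i_1},\dots,t_{i_r}$, then
$2g+i_1+\dots+i_r<2$, and it is a sphere or $t_0\cup t_1$. In every case $Z$
vanishes on it, by the sphere relation or \eqref{eq:twins}. This proves the
claim.

Now let $\ev(F)=Z(F)$ if $\chi(F)=0$, and $\ev(F)=0$ otherwise. By the claim,
$\ev$ is still multiplicative. It respects the relations that $Z$ does,
because they are homogeneous, and it respects $\beta=0$, because
$\chi(\beta)=-3$.
\end{proof}

\subsection{Isomorphisms}

\begin{prop}\label{prop:isomorphisms}
In $\MatCob$ there are degree zero isomorphisms
\[
\wcircle\cong q^{-2}\emptyset\oplus\emptyset\oplus q^{2}\emptyset,\qquad
\wbigon\cong q^{-1}\warc\oplus q\warc,\qquad
\wsquare\cong\whor\oplus\wver .
\]
\end{prop}

\begin{proof}
Rescale the caps to $u_0=t_0$, $u_1=\frac13t_1$ and $u_2=-\frac13t_2$, so that
neck cutting replaces a cylinder with $-\sum_iu_i\sqcup u_{2-i}$. Let
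$\theta_{ijk}$ be a single seam capped by $u_i,u_j,u_k$, in that cyclic order.
The foam $t_1\cup t_j$ is a seam capped by $t_j,t_2,t_0$. It vanishes for
$j\neq1$ by \eqref{eq:twins}. For $j=1$ it is also an airlock between two
punctured tori, and so equals $-9$. Together with the closed foam relations
and seam swapping, this gives
\begin{equation}\label{eq:small}
u_i\cup u_j=-\delta_{i+j,2},\qquad \theta_{012}=1,\qquad
\theta_{ijk}\text{ is alternating in }i,j,k.
\end{equation}

\emph{Circle.} Map the circle to $q^{2i-2}\emptyset$ by $u_i$, and back by
$-u_{2-i}$. The two composites are identities by neck cutting and
\eqref{eq:small}.

\emph{Bigon.} We have $\pi\iota=0$ by \eqref{eq:twins}. The foam
$\pi\kappa\iota$ is a sheet with a hole, from whose rim two annuli run to the
rim of a disc; the annuli come in the same order at both seams. Cutting the
three necks beside the first seam,
\[
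\pi\kappa\iota=-\sum_{i,j,k}\theta_{ijk}\,\theta_{0,2-j,2-k}\cdot
(\text{the sheet, with its hole filled by }u_{2-i})=2\cdot\Id,
\]
since only $(i,j,k)=(2,1,0)$ and $(2,0,1)$ contribute. Inserting the tube
relation in the middle of $\pi\kappa^2\iota$ now gives
$\pi\kappa^2\iota=2\,\pi\kappa^2\iota$, so this foam is zero. These three
equations and the tube relation say that the map with components
$(\pi,\frac12\pi\kappa)$ has inverse $(\frac12\kappa\iota,\iota)$.

\emph{Square.} Each of $\pi_x\iota_x$ and $\pi_y\iota_y$ consists of two sheets
joined by an airlock, and so equals $-\Id$. Each of $\pi_x\iota_y$ and
$\pi_y\iota_x$ has a single seam, which bounds two discs (one through the
$x$-sides of the square and one through the $y$-sides), and so vanishes. With
the rocket relation, this says that $(\pi_x,\pi_y)$ has inverse
$(-\iota_x,-\iota_y)$.
\end{proof}

\section{Decategorification}

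\subsection{The statement, and closed webs}

Let $K_\partial$ be the split Grothendieck group of the part of $\MatCob$ with
boundary $\partial$. It has a generator $[X]$ for each object, and a relation
$[X]=[Y]+[Y']$ for each degree zero isomorphism $X\cong Y\oplus Y'$. Shifts
make it a $\qRing$-module, and the canopolis operations make these modules a
planar algebra $K$. This is the graded decategorification.

\begin{thm}[Morrison--Nieh]\label{thm:main}
The assignment $W\mapsto[W]$ is an isomorphism $\gamma\colon\Sp\to K$ of planar
algebras over $\qRing$.
\end{thm}

Proposition \ref{prop:isomorphisms} shows that $\gamma$ is well defined. It is
evidently surjective and compatible with gluing, so what remains is
injectivity. We start with the empty boundary.

\begin{lem}\label{lem:closed}
The map $\gamma\colon\Sp_\emptyset=\qRing\to K_\emptyset$ is injective.
\end{lem}

\begin{proof}
By Lemma \ref{lem:free} and Proposition \ref{prop:isomorphisms}, each object
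$X$ with empty boundary is isomorphic to a sum
$\bigoplus_m(q^m\emptyset)^{\oplus n_m}$. Given a degree zero isomorphism
between two such sums, apply $\ev$ to its entries and to those of its inverse.
We get mutually inverse matrices over the field $\Bbbk$, in which all entries
between different shifts vanish. Hence the multiplicities $n_m$ depend only on
the isomorphism class of $X$, and $[X]\mapsto\sum n_mq^m$ is a left inverse to
$\gamma$.
\end{proof}

\subsection{Nondegeneracy}\label{ssec:nondegeneracy}

Draw elements of $\Sp_\partial$ in a box, with all $n=|\partial|$ ends along the
top. Stacking a web $C$ with the opposite boundary on top of $x$ closes it up,
and gives an element $\pairing{C}{x}$ of $\Sp_\emptyset=\qRing$. Say $x$ is
\emph{negligible} if $\pairing{C}{x}=0$ for every $C$. Notice that stacking any
web on top of a negligible element gives another negligible element.

\begin{prop}\label{prop:nondegeneracy}
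Every negligible element is zero.
\end{prop}

\begin{proof}
By Lemma \ref{lem:free}, we may extend scalars to $\Integer[A,A^{-1}]$. We use
induction on $n$, the case $n=0$ being trivial. Let $x$ be negligible, with
$n\geq1$ ends. Of the ends other than the leftmost, say that $a$ are oriented
the same way as it is, and $b$ the opposite way.

Form $x_+$ by carrying the leftmost end to the far right, over all the others,
and $x_-$ by carrying it under them. In $x_\pm$, the $a$ crossings between
parallel strands have sign $\pm$, and the $b$ crossings between antiparallel
strands have sign $\mp$. We'll calculate $x_\pm$ twice.

First, use Lemma \ref{lem:moves} to slide the moving strand down across the
box, one web at a time:
\[
x_+=\;
\begin{tikzpicture}[baseline=0.5cm,scale=0.55,thick]
\draw (1.5,1)--(1.5,3) (2.5,1)--(2.5,3);
\draw[white,line width=5pt] (1.1,2)--(3.1,2);
\draw (0.5,1)--(0.5,1.4) to[out=90,in=180] (1.1,2)--(3.1,2) to[out=0,in=-90] (3.7,2.6)--(3.7,3);
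\draw (0,0) rectangle (3,1); \node at (1.5,0.5) {$x$};
\node at (2.02,2.65) {$\scriptstyle\cdots$};
\end{tikzpicture}
\;=\;
\begin{tikzpicture}[baseline=0.5cm,scale=0.55,thick]
\draw (1.5,1)--(1.5,3) (2.5,1)--(2.5,3);
\draw (0.5,1)--(0.5,1.52);
\draw (0.5,1.88)--(0.5,2) arc (180:-90:0.3) -- (0.1,1.7) to[out=180,in=90] (-0.5,1.1)
 --(-0.5,0) to[out=-90,in=180] (0,-0.5)--(3.2,-0.5) to[out=0,in=-90] (3.7,0)--(3.7,3);
\draw (0,0) rectangle (3,1); \node at (1.5,0.5) {$x$};
\node at (2.02,2.65) {$\scriptstyle\cdots$};
\end{tikzpicture}
\;=\;A^{8}\;
\begin{tikzpicture}[baseline=0.5cm,scale=0.55,thick]
\draw (1.5,1)--(1.5,3) (2.5,1)--(2.5,3);
\draw (0.5,1) arc (0:180:0.5) --(-0.5,0) to[out=-90,in=180] (0,-0.5)--(3.2,-0.5)
 to[out=0,in=-90] (3.7,0)--(3.7,3);
\draw (0,0) rectangle (3,1); \node at (1.5,0.5) {$x$};
\node at (2.02,2.65) {$\scriptstyle\cdots$};
\end{tikzpicture}\;.
\]
The last picture is $\rho x$, the rotation of $x$ by one click. The strand
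crosses itself heading left, whereas it crossed the other ends heading right,
so the curl coming from $x_\pm$ has sign $\mp$. Thus
\begin{equation}\label{eq:slide}
x_\pm=A^{\pm8}\,\rho x .
\end{equation}

Second, expand the crossings by \eqref{eq:crossing}, starting with the one
nearest the box. Whatever lies beneath the current crossing is negligible, and
has $n$ ends. If the strands are parallel, the $H$ begins by merging two of
these ends into one, and by induction the result is zero. Only the smoothing
survives, with coefficient $A^{\mp2}$. If the strands are antiparallel, the
smoothing begins by capping off two ends, which again gives zero. Only the $H$
survives, with coefficient $-A^{\mp1}$. The surviving diagram $y$ is the same
for both signs, so
\begin{equation}\label{eq:expand}
x_\pm=(-1)^bA^{\mp(2a+b)}\,y .
\end{equation}

Eliminating $y$ between \eqref{eq:slide} and \eqref{eq:expand}, we find
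\[
\big(A^{2a+b+8}-A^{-(2a+b+8)}\big)\,\rho x=0 .
\]
The scalar is nonzero, the spider is free, and rotation is invertible. So
$x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose $\gamma(x)=0$. Since $\gamma$ is compatible with gluing,
$\gamma\big(\pairing{C}{x}\big)=0$ for every $C$. By Lemma \ref{lem:closed} $x$ is
negligible, and by Proposition \ref{prop:nondegeneracy} it is zero.
\end{proof}

\begin{rem}
The same last step applies to any map of planar algebras out of $\Sp$ which is
injective on $\Sp_\emptyset$. Kuperberg's map to invariant tensors, at generic
$q$, is one of these. So its injectivity comes out as a consequence, instead of
going in as an ingredient.
\end{rem}

\appendix
\section{What's borrowed, and what's different}\label{sec:comparison}

\subsection{Earlier proofs}

Theorem \ref{thm:main} is the theorem of \cite[\S5.4.2]{MN}, with the same
relations and the same ground rings. We share Proposition
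\ref{prop:isomorphisms} with that paper, along with the idea of detecting
relations through a nondegenerate pairing. Three things have changed.

Firstly, Proposition \ref{prop:nondegeneracy} replaces both the comparison with
an inner product and the linear independence of web invariants. The latter is
proved in \cite{Kup} by a study of minimal cut paths, and in \cite{KK} by a
growth algorithm and leading terms. It shouldn't be confused with the much
easier Lemma \ref{lem:free}, which concerns only the abstract spider.
Secondly, we close up classes in the Grothendieck group rather than bending
foams, so the formula for the graded ranks of morphism spaces, and the
`reduction' and `shellback' lemmas behind it, aren't needed. Thirdly,
Proposition \ref{prop:consistency} replaces the case analysis showing that an
evaluation algorithm is well defined, and the appeal to \cite{Kho} for the tube
and rocket relations.

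Mackaay, Pan and Tubbenhauer \cite{MPT}, using skew Howe duality, and Robert
\cite{Rob}, using traces, went on to compute the Grothendieck group after
idempotents are split, in characteristic zero. Both build on \cite{Kho} and
\cite{Kup}. We say nothing about that finer question.

\subsection{Sources of the ingredients}

Lemmas \ref{lem:free} and \ref{lem:moves} are standard facts about the spider
\cite{Kup}; the confluence method used for the first is developed in general by
Sikora and Westbury \cite{SW}. The isomorphisms of Proposition
\ref{prop:isomorphisms} are those of \cite{Kho,MN}.

Coloring by roots of unity goes back to Gornik \cite{Gor}, and for foams to
Mackaay and Vaz \cite{MV}. Evaluating foams by a sum over colorings is due to
Robert and Wagner \cite{RW}; for three colors see \cite{KR} and, with
orientations and signs, \cite{AK}. Our $Z$ is, up to normalization, a formula of
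this kind with its variables set to the cube roots of unity. The gain from
specializing is that the weights become monomials, and no polynomiality theorem
is required.

Passing a strand around the others to produce an eigenvalue is also a familiar
device. It appears in Morton's treatment of Murphy operators \cite{Mor}, in the
central element of the Temperley--Lieb algebra used by Ridout and Saint-Aubin
\cite{RSA}, and in the skein theory of uncappable generators \cite{Big}.
Rotation of webs is related to a long cycle, at the classical value of $q$, in
\cite{PPR}. What we've added is the use of this device, in the comparison of
\eqref{eq:slide} with \eqref{eq:expand}, to remove the representation theory
from Theorem \ref{thm:main}.

\end{document}
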